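\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\begin{document}

\title[Mean field games with controlled diffusion]{Boundedness and smoothness of solutions to mean field games with controlled diffusion and local coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract}: We study the time-dependent mean field game in which the players choose their diffusion rate and pay a cost depending on the pointwise value of the population density. The Bellman equation is fully nonlinear, and classical solvability has been known for smoothing couplings. We prove that the system with local coupling has a unique classical solution on the one- and two-dimensional torus, for every time horizon and all smooth data with positive initial density. The couplings covered include $m^\alpha$ for every $\alpha\ge1$. The density is bounded above and away from zero, and the solution is smooth whenever the Hamiltonian is. The proof combines a weighted estimate for a forward-backward system satisfied by the time derivative of the value function with a duality estimate in $H^{-1}$.}
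\end{quote}

\section{Introduction}
Mean field games, introduced by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC}, describe Nash equilibria in large populations of small identical players. In most models the players steer their drift and the noise is given. In others, such as portfolio selection, they decide how much noise to bear. Suppose that a player moves according to $dX_t=\sqrt{2a_t}\,dB_t$ and chooses $a_t\in[\lambda,\Lambda]$ so as to minimize
\[
\mathbb E\Big[\int_0^T\big(\ell(a_t)+f(m(X_t,t))+V(X_t)\big)dt+u_T(X_T)\Big],
\]
where $m$ is the density of the population, $\ell$ is the cost of the control and $f$ measures the aversion to crowding. With the Hamiltonian
\begin{equation}\label{ham}
F(s)=\min_{\lambda\le a\le\Lambda}\{as+\ell(a)\},
\end{equation}
the optimal rate is $F'(\Delta u)$, where $u$ is the value function. An equilibrium is then described by the system
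\begin{equation}\label{mfg}
\begin{cases}
-u_t=F(\Delta u)+f(m)+V(x), & x\in\T^n,\ 0<t<T,\\
m_t=\Delta\big(F'(\Delta u)m\big), & x\in\T^n,\ 0<t<T,\\
m(x,0)=m_0(x),\quad u(x,T)=u_T(x), & x\in\T^n,
\end{cases}
\end{equation}
where $\T^n=\R^n/\mathbb Z^n$. The coupling $f(m)$ is called local, since it depends on the value of $m$ at the position of the player.

When only the drift is controlled, local couplings have been studied extensively; see \cite{GPS,CG} for classical solutions and \cite{CGPT} for weak solutions. Games with controlled diffusion were treated by probabilistic methods in \cite{Lacker,BT}. On the PDE side, Chowdhury, Jakobsen and Krupski \cite{CJK} proved the well-posedness of \eqref{mfg} in the whole space, also with L\'evy operators in place of $\Delta$, and Ignazio and Ricciardi \cite{IR} studied a model in which both drift and diffusion are controlled. In both works the coupling is a smoothing operator acting on the measure $m$. Stationary fully nonlinear problems were considered in \cite{AP,SS1,SS2} and \cite[Section 7]{FG}, with weaker notions of solution. To our knowledge, it has remained open whether \eqref{mfg} with a local coupling has a classical solution for large data and arbitrary $T$, even when $n=1$.

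We answer this question for $n\le2$. Throughout, $0<\lambda\le\Lambda$ and $\kappa\ge1$ are constants, and we assume the following.
\begin{itemize}
\item[(H1)] $F\in C^1(\R)$, $F'$ is Lipschitz, $\lambda\le F'\le\Lambda$, and $0\le -F''(s)\le\kappa/(1+|s|)$ for a.e. $s$.
\item[(H2)] $f\in C^1([0,\infty))\cap C^\infty((0,\infty))$, $f(0)=0$, and $0\le(1+m)f'(m)\le\kappa(1+f(m))$. Moreover, either $f'$ is bounded, in which case we put $\alpha=1$, or there is $\alpha>1$ with $\kappa^{-1}m^\alpha\le1+f(m)\le\kappa(1+m)^\alpha$ for all $m\ge0$.
\item[(H3)] $m_0,u_T,V\in C^\infty(\T^n)$, $m_0>0$ and $\int_{\T^n}m_0\,dx=1$.
\end{itemize}
Hypothesis (H1) holds for every uniformly convex $C^2$ cost $\ell$ (see Section 5). Hypothesis (H2) allows $m^\alpha$ with $\alpha\ge1$, $(1+m)^\beta-1$ with $\beta>0$, $\ln(1+m)$ and $m/(1+m)$.

Let $Q=\T^n\times(0,T)$. By a classical solution we mean a pair $u\in C^{2,1}(\bar Q)$, $0\le m\in C(\bar Q)$ that satisfies the second equation of \eqref{mfg} in the sense of distributions and the remaining relations pointwise. Our first result is the following.

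\begin{theorem}[Existence and uniqueness]\label{T1}
Let $n\in\{1,2\}$ and $T>0$, and assume (H1)--(H3). Then \eqref{mfg} has a unique classical solution $(u,m)$. Moreover $m_t,\Delta u_t\in L^2(Q)$, and there are $C>0$ and $\theta\in(0,1)$ such that
\[
C^{-1}\le m\le C,\qquad \|m(\cdot,t)\|_{C^\theta}+\|u(\cdot,t)\|_{C^{2+\theta}}\le C\quad\text{for all }t\in[0,T].
\]
\end{theorem}

For smooth Hamiltonians there is no limit to the regularity.

\begin{theorem}[Smoothness]\label{T2}
If in addition $F\in C^\infty(\R)$, then the solution in Theorem \ref{T1} belongs to $[C^\infty(\bar Q)]^2$.
\end{theorem}

The closest earlier results are those of \cite{CJK,IR}. Our argument differs from theirs in the following respects.
\begin{itemize}
\item With a smoothing coupling, the source in the Bellman equation is H\"older continuous whatever $m$ is, so the two equations can be estimated one after the other. With a local coupling, $\Delta u$ is only as regular as $f(m)$, and $m$ is only as regular as $F'(\Delta u)$, so nothing is gained in this way. We work instead with $p=-u_t$ and $q=F'(\Delta u)m$, for which $p_t\Delta q+q_t\Delta p$ is both a space-time divergence and a sum of squares. Its integral gives a monotonicity estimate for time derivatives, of the kind known for first-order games \cite{PS,GM}. We show that the boundary terms at $t=0$ and $t=T$ have the good sign to leading order.
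\item In two dimensions this estimate just fails to give boundedness. We gain a H\"older exponent by inserting a weight with a small singularity, an idea from the theory of elliptic and parabolic systems \cite{W,K}. The exponent degenerates like $(\max m)^{-\alpha/2}$. A logarithmic inequality in the spirit of \cite{BG} and a comparison argument near the maximum of $q$ then bound $m$ for every $\alpha\ge1$.
\item Uniqueness and all higher-order estimates come from one duality inequality for the linearized system. For a single forward equation $y_t=\Delta(ay)$, the $L^2$ estimate by duality goes back to \cite{PSch}; see \cite[Lemma 2.3]{JW} for its derivation by testing with an inverse Laplacian. We couple it with its backward counterpart through the monotonicity argument of \cite{LL}.
\end{itemize}
Unlike \cite{CJK,IR}, we need $n\le2$, and we allow neither a controlled drift nor a terminal cost depending on $m$. The case $n\ge3$ and the couplings with unbounded slope at zero, such as $\ln m$ and $m^\alpha$ with $\alpha<1$, are not settled here.

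Section 2 contains the linear estimates and Section 3 the a priori bounds. The theorems are proved in Section 4, and Section 5 applies them to two types of control cost.

\section{Preliminaries}
Until Section 4.3 we take $n=2$. We write $\int$ and $\iint$ for integrals over $\T^2$ and $Q$, and $|x-x_0|$ for the distance on $\T^2$. The letter $C$ denotes a positive constant that may change from line to line. We begin with the duality estimate.

\begin{lemma}\label{dual}
Let $a,b,c$ be measurable with $\lambda\le a\le\Lambda$ and $0\le b,c\le L$. Let $y,z,g_1,g_2\in L^2(Q)$, where $y$ and $z$ have zero spatial mean and satisfy
\begin{equation}\label{lin}
y_t=\Delta(ay-bz+g_1),\qquad -z_t=\Delta(az+cy+g_2)
\end{equation}
in the sense of distributions. Then, with $C=C(\lambda,L)$,
\[
\|y\|_{L^2(Q)}+\|z\|_{L^2(Q)}\le C\big(\|g_1\|_{L^2(Q)}+\|g_2\|_{L^2(Q)}+\|y(0)\|_{H^{-1}}+\|z(T)\|_{H^{-1}}\big).
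\]
\end{lemma}
\begin{proof}
We use the scalar product $\langle y,z\rangle=\int y(-\Delta)^{-1}z$ on distributions in $H^{-1}$ with zero mean. Since $y_t,z_t\in L^2(0,T;H^{-2})$, we have $y,z\in C([0,T];H^{-1})$ and
\begin{gather*}
\frac12\frac{d}{dt}\langle y,y\rangle=-\int(ay^2-byz+g_1y),\qquad
\frac12\frac{d}{dt}\langle z,z\rangle=\int(az^2+cyz+g_2z),\\
\frac{d}{dt}\langle y,z\rangle=\int(bz^2+cy^2-g_1z+g_2y).
\end{gather*}
Put $P=\iint(bz^2+cy^2)$ and
\begin{align*}
N&=\iint(y^2+z^2)+\|y(T)\|_{H^{-1}}^2+\|z(0)\|_{H^{-1}}^2,\\
D&=\iint(g_1^2+g_2^2)+\|y(0)\|_{H^{-1}}^2+\|z(T)\|_{H^{-1}}^2.
\end{align*}
The first two identities and Young's inequality give $N\le C(P+D)$. The third gives $P\le C\sqrt{ND}$. Hence $N\le CD$.
\end{proof}

Next we introduce the weights. Let $\sigma(x)=\pi^{-2}(\sin^2\pi x_1+\sin^2\pi x_2)$, so that
\[
C^{-1}|x|^2\le\sigma\le|x|^2,\qquad|\nabla\sigma|^2\le4\sigma,\qquad\Delta\sigma=4-4\pi^2\sigma .
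\]
For $(x_0,t_0)\in\bar Q$, $\varepsilon\in(0,1]$ and $\theta\in[0,\frac12]$, set
\[
\rho=\varepsilon+\sigma(x-x_0)+|t-t_0|,\qquad\omega=\rho^{-\theta}.
\]
No constant below depends on $x_0$, $t_0$, $\varepsilon$ or $\theta$, unless this is stated. We have
\begin{equation}\label{wt}
\omega\ge C^{-1},\qquad\int\omega\le C,\qquad|\omega_t|\le\theta\omega\rho^{-1},\qquad|\nabla\omega|\le2\theta\omega\rho^{-1/2}.
\end{equation}
For smooth $z$ we put $\|z\|_\omega^2=I_1(z)+I_2(z)+I_3(z)$, where
\[
I_1(z)=\iint\omega\big(z_t^2+|\Delta z|^2\big),\quad I_2(z)=\iint\frac{\omega}{\rho}|\nabla z|^2,\quad I_3(z)=\sup_{0\le t\le T}\int\omega|\nabla z|^2 .
\]
An integration by parts shows that for smooth $y,z$ and $t\neq t_0$,
\begin{equation}\label{id}
\frac{d}{dt}\int\omega\nabla y\cdot\nabla z=-\int\omega(y_t\Delta z+z_t\Delta y)+\mathcal R(y,z),
\end{equation}
where $\mathcal R(y,z)=\int\omega_t\nabla y\cdot\nabla z-\int\nabla\omega\cdot(y_t\nabla z+z_t\nabla y)$. By \eqref{wt},
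\begin{equation}\label{rem}
\int_0^T|\mathcal R(y,z)|\,dt\le C\theta\big(I_1(y)+I_2(y)\big)^{1/2}\big(I_1(z)+I_2(z)\big)^{1/2}.
\end{equation}
The following inequality of Hardy type allows us to absorb this remainder.

\begin{lemma}\label{hardy}
There are $\theta_0>0$ and $C>0$, depending only on $T$, such that $\|z\|_\omega^2\le CI_1(z)$ for all $z\in C^\infty(\bar Q)$ and $0\le\theta\le\theta_0$.
\end{lemma}
\begin{proof}
Write $I_j=I_j(z)$, $I_0=\iint\omega|\nabla z|^2$ and $I_4=\iint\omega|D^2z|^2$. Since $|D^2z|^2-|\Delta z|^2=\nabla\cdot(D^2z\nabla z-\Delta z\nabla z)$, we get from \eqref{wt} that $I_4\le I_1+C\theta\sqrt{I_2I_4}$. Combining this with \eqref{id} and \eqref{rem} for $y=z$ yields
\begin{equation}\label{h1}
I_3+I_4\le CI_0+CI_1+C\theta I_2 .
\end{equation}
Let $W=\omega/\rho$, and center $\sigma$ at $x_0$. For $\theta\le\frac12$,
\begin{align*}
\tfrac12\nabla\cdot(W\nabla\sigma)+\big(2(t-t_0)W\big)_t
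&=W\Big(4-2\pi^2\sigma-(1+\theta)\frac{\frac12|\nabla\sigma|^2+2|t-t_0|}{\rho}\Big)\\
&\ge W-2\pi^2\omega .
\end{align*}
We multiply by $|\nabla z|^2$ and integrate by parts. As $|t-t_0|W\le\omega$, the terms at $t=0$ and $t=T$ contribute at most $4I_3$. Therefore
\[
I_2\le2\pi^2I_0+4I_3-\iint W\nabla\sigma\cdot D^2z\nabla z+4\iint(t-t_0)z_t\big(W\Delta z+\nabla W\cdot\nabla z\big).
\]
Since $W|\nabla\sigma|+|t-t_0||\nabla W|\le C\omega\rho^{-1/2}$, the last two terms are at most $\frac12I_2+C(I_1+I_4)$. With \eqref{h1} we obtain
\begin{equation}\label{h2}
I_2\le CI_0+CI_1+C\theta I_2 .
\end{equation}
Finally, for $\delta\in(0,1)$ we split $Q$ into $\{\rho\le\delta\}$ and $\{\rho>\delta\}$ to get
\[
I_0\le\delta I_2+\delta^{-1}\iint|\nabla z|^2\le\delta I_2+C\delta^{-1}I_1 .
\]
For small $\delta$ and $\theta_0$, the claim follows from \eqref{h2} and \eqref{h1}.
\end{proof}

We can now put the weight into the classical estimate for nondivergence equations that is obtained by testing with $\Delta z$.

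\begin{lemma}\label{mt}
After decreasing $\theta_0$ in dependence on $\lambda$ and $\Lambda$, the following holds for $0\le\theta\le\theta_0$. If $z\in C^\infty(\bar Q)$ satisfies $z_t-a\Delta z=g$ with $\lambda\le a\le\Lambda$, then
\[
\|z\|_\omega^2\le C\int\omega|\nabla z|^2\Big|_{t=0}+C\iint\omega g^2,\qquad C=C(T,\lambda,\Lambda).
\]
If $z_t+a\Delta z=g$, the same holds with $t=T$ in place of $t=0$.
\end{lemma}
\begin{proof}
We have $-2z_t\Delta z\le-\lambda|\Delta z|^2+g^2/\lambda$ and $z_t^2\le2\Lambda^2|\Delta z|^2+2g^2$. Thus \eqref{id} and \eqref{rem} give
\[
I_1(z)\le C\int\omega|\nabla z|^2\Big|_{t=0}+C\iint\omega g^2+C\theta\|z\|_\omega^2 ,
\]
and Lemma \ref{hardy} absorbs the last term. The backward case follows by reversing time.
\end{proof}

For $z\in C^1(\T^2)$, let $(z)_{x_0,r}$ be its mean over the disc $B_r(x_0)$, and put
\[
[z]_\theta^2=\sup_{x_0}\int|x-x_0|^{-2\theta}|\nabla z|^2 .
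\]
Letting $\varepsilon\to0$ and varying $(x_0,t_0)$, we see that a bound for $\|z\|_\omega$ that is uniform in the weight also bounds $[z(\cdot,t)]_\theta$ for every $t$.

\begin{lemma}\label{avg}
For $z\in C^1(\T^2)$, $0<r\le\frac12$ and $0<\theta\le\frac12$,
\[
|z(x_0)-(z)_{x_0,r}|\le C\theta^{-1/2}r^\theta[z]_\theta,\qquad
\Big|(z)_{x_0,r}-\int z\Big|\le C\sqrt{\ln(1/r)}\,\|\nabla z\|_{L^2}.
\]
\end{lemma}
\begin{proof}
The first bound follows from $|z(x_0)-(z)_{x_0,r}|\le C\int_{B_r(x_0)}|\nabla z|/|x-x_0|$ and the Cauchy--Schwarz inequality. For the second, Poincar\'e's inequality gives $|(z)_{x_0,1/2}-\int z|\le C\|\nabla z\|_{L^2}$. Differentiating the mean with respect to the radius gives
\[
|(z)_{x_0,r}-(z)_{x_0,1/2}|\le C\int\frac{|\nabla z|}{r+|x-x_0|},
\]
and we use the Cauchy--Schwarz inequality again.
\end{proof}

\section{Boundedness of solutions}
In this section $F$ is smooth and not affine. Since $F$ lies below two tangent lines of different slopes, there are $\bar a\in\R$ and $\delta_0,C_0>0$ such that
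\begin{equation}\label{na}
F(s)\le C_0+\bar as-\delta_0|s|\quad\text{for all }s\in\R .
\end{equation}
Let $(u,m)\in[C^\infty(\bar Q)]^2$ be a solution of \eqref{mfg} with $m>0$. The constants in this section depend only on $T,\lambda,\Lambda,\kappa,f$, on bounds for $|F(0)|$, $C_0$ and $1/\delta_0$, and on bounds for $1/\min m_0$ and the $C^4$ norms of the data. In particular they do not involve $F'''$.

We use the notation
\begin{gather*}
w=\Delta u,\qquad a=F'(w),\qquad b=-mF''(w),\qquad c=f'(m),\\
p=-u_t=F(w)+f(m)+V,\qquad q=am,\qquad M=2+\max_{\bar Q}m .
\end{gather*}
Then $\int m=1$ and $\int w=0$ at all times, and (H1)--(H2) give
\begin{equation}\label{bc}
0\le b\le\kappa m\le\kappa M,\qquad0\le c\le CM^{\alpha-1}.
\end{equation}
By \eqref{mfg}, $m_t=\Delta q$ and $w_t=-\Delta p$. Since $p_t=aw_t+cm_t$ and $q_t=am_t-bw_t$, it follows that
\begin{equation}\label{pq}
p_t+a\Delta p=c\Delta q,\qquad q_t-a\Delta q=b\Delta p .
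\end{equation}
Consequently
\begin{equation}\label{J}
p_t\Delta q+q_t\Delta p=c|\Delta q|^2+b|\Delta p|^2 .
\end{equation}
We also have
\begin{equation}\label{grad}
\nabla p=a\nabla w+c\nabla m+\nabla V,\qquad\nabla q=a\nabla m-b\nabla w .
\end{equation}
Put $\phi_0=f(m_0)+V$ and $w_T=\Delta u_T$. Eliminating $\nabla w$ from \eqref{grad} at $t=0$ and $\nabla m$ at $t=T$, we find
\begin{align}
\nabla q&=-\frac ba\nabla p+R_0,&R_0&=a\nabla m_0+\frac ba\nabla\phi_0&&\text{at }t=0,\label{b0}\\
\nabla p&=\frac ca\nabla q+R_T,&R_T&=\nabla\big(F(w_T)+V\big)+\frac{bc}a\nabla w_T&&\text{at }t=T.\label{bT}
\end{align}
Note that $|R_0|\le C$ and $|R_T|\le C(1+cm)\le CM^\alpha$. We start with some integral bounds.

\begin{lemma}\label{basic}
Let $Z=1+\int|w(\cdot,0)|$. Then
\[
\iint(|w|+|p|)\le C,\qquad\int cm^2\Big|_{t=T}\le CZ .
\]
\end{lemma}
\begin{proof}
Since $f\ge0$, the maximum principle gives $u\ge-C$. By concavity, $F(w)-aw\ge F(0)$, so that
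\[
\frac d{dt}\int um=\int m\big(aw-F(w)-f(m)-V\big)\le C-\int mf(m).
\]
Let $\bar m$ solve $\bar m_t=F'(0)\Delta\bar m$ with $\bar m(\cdot,0)=m_0$. Then $0<\bar m\le\max m_0$. Using $F(w)\le F(0)+F'(0)w$, we get
\[
\frac d{dt}\int u\bar m=\int\bar m\big(F'(0)w-F(w)-f(m)-V\big)\ge-C-(\max m_0)\int f(m).
\]
We integrate both inequalities in time and subtract, so that $\int u(\cdot,0)m_0$ cancels. This gives $\iint mf(m)\le C+(\max m_0)\iint f(m)$. As $f$ is nondecreasing, it follows that $\iint f(m)\le C$. Hence
\[
\iint F(w)=\int u(\cdot,0)-\int u_T-\iint(f(m)+V)\ge-C .
\]
Now \eqref{na} and $\int w=0$ yield $\iint|w|\le C$, and then $\iint|p|\le C$.

Let $G(m)=\int_0^mf(s)\,ds$. We have
\[
\frac d{dt}\int\big(mF(w)+G(m)+Vm\big)=\int(pm_t+qw_t)=\int(p\Delta q-q\Delta p)=0,
\]
and therefore $\int G(m(\cdot,T))\le CZ$. By (H2), the derivative of $m(1+f(m))$ is at most $(1+\kappa)(1+f(m))$. Thus $cm^2\le\kappa m(1+f(m))\le C(m+G(m))$, which proves the second bound.
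\end{proof}

For a weight $\omega$ with $\theta\le\theta_0$, define
\[
E_\omega=\iint\omega\big(c|\Delta q|^2+b|\Delta p|^2\big)+\int\omega\frac ba|\nabla p|^2\Big|_{t=0}+\int\omega\frac ca|\nabla q|^2\Big|_{t=T}.
\]
Integrating \eqref{id} with $(y,z)=(p,q)$ and using \eqref{J}, \eqref{b0} and \eqref{bT}, we obtain
\begin{equation}\label{E}
E_\omega=\int\omega R_0\cdot\nabla p\Big|_{t=0}-\int\omega R_T\cdot\nabla q\Big|_{t=T}+\int_0^T\mathcal R(p,q)\,dt .
\end{equation}
On the other hand, we apply Lemma \ref{mt} to each equation in \eqref{pq}. By \eqref{bc}, \eqref{b0} and \eqref{bT},
\begin{equation}\label{pqE}
\|p\|_\omega^2\le CM^{\alpha-1}E_\omega+C\int\omega|R_T|^2\Big|_{t=T},\qquad\|q\|_\omega^2\le CME_\omega+C .
\end{equation}
These relations will be used twice. With a singular weight, any polynomial dependence on $M$ is good enough.

\begin{lemma}\label{sing}
There is a constant $\theta_1\in(0,\theta_0]$, independent of $M$, such that for $\theta=\theta_1M^{-\alpha/2}$ and all $x_0,t_0,\varepsilon$,
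\[
\|p\|_\omega+\|q\|_\omega\le CM^{2\alpha}.
\]
\end{lemma}
\begin{proof}
Let $X=E_\omega+M^{2\alpha+1}$. By \eqref{pqE}, $\|p\|_\omega^2\le CM^{\alpha-1}X$ and $\|q\|_\omega^2\le CMX$. From \eqref{E}, \eqref{wt} and \eqref{rem} we get
\[
E_\omega\le C\|p\|_\omega+CM^\alpha\|q\|_\omega+C\theta\|p\|_\omega\|q\|_\omega
\le CM^{\alpha+1/2}X^{1/2}+C\theta M^{\alpha/2}X .
\]
We choose $\theta_1$ so that the last term is at most $X/2$. Then $X\le CM^{2\alpha+1}$, and the claim follows since $\alpha\ge1$.
\end{proof}

Without the weight, the power of $M$ matters. For $\theta=0$, that is $\omega\equiv1$, we write $E$ and $\|\cdot\|_*$ in place of $E_\omega$ and $\|\cdot\|_\omega$.

\begin{lemma}\label{unw}
We have $E\le CM^{(\alpha-1)/2}$ and $\|p\|_*\le CM^{3(\alpha-1)/4}$.
\end{lemma}
\begin{proof}
Here $\mathcal R=0$ in \eqref{E}. Let $\Xi(s)=\int_0^sF'(\tau)^2d\tau$. At $t=0$ we have $a\nabla p=\nabla\Xi(w)+a\nabla\phi_0$ and $b\le C$. Hence
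\[
\int R_0\cdot\nabla p\le-\int\Xi(w)\Delta m_0+\frac12\int\frac ba|\nabla p|^2+C\le\frac12\int\frac ba|\nabla p|^2+CZ .
\]
At $t=T$ we use $\int q\le\Lambda$, $b\le\kappa m$ and Lemma \ref{basic} to get
\begin{align*}
-\int R_T\cdot\nabla q&\le\int q\Delta\big(F(w_T)+V\big)+\frac12\int\frac ca|\nabla q|^2+C\int cm^2\\
&\le\frac12\int\frac ca|\nabla q|^2+CZ .
\end{align*}
Thus $E\le CZ$. Likewise $\int|R_T|^2\le CM^{\alpha-1}Z$, so \eqref{pqE} gives $\|p\|_*^2\le CM^{\alpha-1}Z$.

It remains to estimate $Z$. Since $w_t=-\Delta p$, for $0<\delta\le T$ we have
\[
Z\le1+\delta^{-1}\iint|w|+\delta^{1/2}\|\Delta p\|_{L^2(Q)}\le C\delta^{-1}+C\big(\delta M^{\alpha-1}Z\big)^{1/2}.
\]
The choice $\delta=TM^{-(\alpha-1)/2}$ yields $Z\le CM^{(\alpha-1)/2}$, and both bounds follow.
\end{proof}

We are now in a position to bound the density.

\begin{lemma}\label{Linf}
We have $m+|w|\le C$ in $\bar Q$.
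\end{lemma}
\begin{proof}
Let $\theta$ be as in Lemma \ref{sing}, and define $r$ by $r^\theta=\theta^{1/2}M^{-2\alpha}$. Then $r\le\frac12$ and $\ln(1/r)\le CM^{\alpha/2}\ln M$. By Lemmas \ref{sing} and \ref{avg}, for all $x_0$ and $t$,
\begin{equation}\label{osc}
|p(x_0,t)-(p(\cdot,t))_{x_0,r}|+|q(x_0,t)-(q(\cdot,t))_{x_0,r}|\le C .
\end{equation}
Also, every smooth $z$ satisfies
\begin{equation}\label{mean}
|(z(\cdot,t))_{x_0,r}|\le\Big|\int z(\cdot,t)\Big|+CM^{\alpha/4}\sqrt{\ln M}\,\|z\|_* .
\end{equation}
Since $|\int p(\cdot,t)|\le C\iint(|p|+|p_t|)$, Lemmas \ref{basic} and \ref{unw} together with \eqref{osc} and \eqref{mean} give
\begin{equation}\label{pbd}
|p|\le CM^{\alpha-3/4}\sqrt{\ln M}\quad\text{in }\bar Q .
\end{equation}

To bound $M$, we may assume that it exceeds any fixed constant. In particular $\max q\ge\lambda M/2$ and $q(\cdot,0)\le\lambda M/8$. On the set $A=\{q\ge\lambda M/8\}$ we have $m\ge\lambda M/(8\Lambda)$. If $\alpha>1$, then (H2) and \eqref{pbd} show that
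\[
F(w)=p-f(m)-V\le-C^{-1}M^\alpha\quad\text{on }A .
\]
Hence $|w|\ge C^{-1}M^\alpha$ on $A$, and (H1) gives $b\le CM^{1-\alpha}$ there. If $\alpha=1$, we simply use $b\le\kappa M$.

Let $\chi:\R\to[0,1]$ be smooth, with $\chi(s)=0$ for $s\le\lambda M/8$ and $\chi(s)=1$ for $s\ge\lambda M/4$. Let $h\ge0$ be the smooth solution of
\[
h_t-a\Delta h=g:=\chi(q)\sqrt{M^{-2\alpha}+b^2|\Delta p|^2},\qquad h(\cdot,0)=0 .
\]
By Lemma \ref{unw},
\[
\iint g^2\le TM^{-2\alpha}+E\sup_Ab\le
\begin{cases}CM^{(1-\alpha)/2},&\alpha>1,\\ CM,&\alpha=1.\end{cases}
\]
In both cases Lemma \ref{mt} yields $M^{\alpha/4}\|h\|_*\le CM^{3/4}$. Since $|\int h(\cdot,t)|\le\iint|h_t|\le C\|h\|_*$, we deduce from \eqref{mean} that
\[
(h(\cdot,t))_{x_0,r}\le CM^{3/4}\sqrt{\ln M}.
\]
At any point where $q-h>\lambda M/4$ we have $\chi(q)=1$, and so $(q-h)_t-a\Delta(q-h)=b\Delta p-g<0$. The maximum principle therefore gives $q\le\lambda M/4+h$ in $\bar Q$. Averaging this inequality over the disc of radius $r$ around a maximum point of $q$ and using \eqref{osc}, we arrive at
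\[
\frac{\lambda M}2\le C+\frac{\lambda M}4+CM^{3/4}\sqrt{\ln M}.
\]
Thus $M\le C$. By \eqref{pbd}, $F(w)=p-f(m)-V$ is then bounded, and so is $w$ because $F'\ge\lambda$.
\end{proof}

\begin{lemma}\label{hol}
There are $\theta_2\in(0,1)$ and $C>0$ such that $m\ge C^{-1}$ in $\bar Q$ and
\[
\sup_{0\le t\le T}\big(\|m(\cdot,t)\|_{C^{\theta_2}}+\|w(\cdot,t)\|_{C^{\theta_2}}\big)+\|m_t\|_{L^2(Q)}+\|w_t\|_{L^2(Q)}\le C .
\]
\end{lemma}
\begin{proof}
By Lemma \ref{Linf}, the exponent $\theta$ of Lemma \ref{sing} is at least a constant $\theta_2>0$, and $\|p\|_\omega+\|q\|_\omega\le C$ uniformly in $x_0,t_0,\varepsilon$. This bounds $m_t=\Delta q$ and $w_t=-\Delta p$ in $L^2(Q)$. Solving \eqref{grad} gives
\[
(a^2+bc)\nabla m=a\nabla q+b\nabla(p-V),\qquad(a^2+bc)\nabla w=a\nabla(p-V)-c\nabla q .
\]
Hence $[m(\cdot,t)]_\theta+[w(\cdot,t)]_\theta\le C$. In particular $\int_{B_r(x_0)}(|\nabla m|^2+|\nabla w|^2)\le Cr^{2\theta_2}$ for $r\le\frac12$, and the H\"older bound follows from Morrey's Dirichlet growth theorem \cite[Theorem 7.19]{GT}.

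For the lower bound, \eqref{pq} and $b/q=-F''(w)/a$ give
\[
(\ln q)_t-a\Delta\ln q=a|\nabla\ln q|^2+\frac bq\Delta p\ge-\frac\kappa\lambda|\Delta p| .
\]
Let $h$ solve $h_t-a\Delta h=\frac\kappa\lambda\sqrt{1+|\Delta p|^2}$ with $h(\cdot,0)=0$. By Lemma \ref{mt}, $\|h\|_\omega\le C$ uniformly in $x_0,t_0,\varepsilon$. Lemma \ref{avg} with $r=\frac12$ then shows that $h\le C$. By the maximum principle, $\ln q\ge\ln(\lambda\min m_0)-h$, and the lower bound for $m=q/a$ follows.
\end{proof}

\section{Existence and uniqueness of classical solutions}
In terms of $U=(m,w)$, the system \eqref{mfg} reads
\begin{equation}\label{mw}
\begin{cases}
m_t=\Delta\big(F'(w)m\big),\qquad-w_t=\Delta\big(F(w)+f(m)+V\big),\\
m(\cdot,0)=m_0,\qquad w(\cdot,T)=\Delta u_T .
\end{cases}
\end{equation}
Conversely, a smooth solution of \eqref{mw} gives a solution of \eqref{mfg} through
\[
u(\cdot,t)=u_T+\int_t^T\big(F(w)+f(m)+V\big)ds ,
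\]
since this function satisfies $\Delta u=w$.

Consider two states $(m_1,w_1)$ and $(m_2,w_2)$ with $m_1,m_2\ge0$. Put $(y,z)=(m_1-m_2,w_1-w_2)$ and $(m^\tau,w^\tau)=(m_2,w_2)+\tau(y,z)$. Then
\begin{equation}\label{diff}
\begin{split}
F'(w_1)m_1-F'(w_2)m_2&=\tilde ay-\tilde bz,\\
F(w_1)+f(m_1)-F(w_2)-f(m_2)&=\tilde az+\tilde cy,
\end{split}
\end{equation}
where
\[
\tilde a=\int_0^1F'(w^\tau)d\tau,\qquad\tilde b=-\int_0^1m^\tau F''(w^\tau)d\tau,\qquad\tilde c=\int_0^1f'(m^\tau)d\tau .
\]
If $F'$ is only Lipschitz, we set $\tilde b=0$ when $z=0$. The same coefficient $\tilde a$ appears in both lines of \eqref{diff}, as Lemma \ref{dual} requires. Uniqueness is an immediate consequence.

\begin{lemma}\label{uniq}
Under (H1)--(H3), the problem \eqref{mfg} has at most one classical solution.
\end{lemma}
\begin{proof}
For two classical solutions, $y=m_1-m_2$ and $z=\Delta(u_1-u_2)$ have zero mean. By \eqref{diff} they solve \eqref{lin} with bounded coefficients, $g_1=g_2=0$ and $y(0)=z(T)=0$. Lemma \ref{dual} gives $y=z=0$. Then $(u_1-u_2)_t=0$, and hence $u_1=u_2$.
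\end{proof}

\subsection{Higher-order estimates}
Assume again that $F$ is smooth and not affine; constants may now depend on its higher derivatives. For integers $k\ge2$ let
\[
X^k=\{z\in L^2(0,T;H^{k+2}):z_t\in L^2(0,T;H^k)\}.
\]
This space embeds into $C([0,T];H^{k+1})$, and hence into $C([0,T];C^1)$. We shall use the following calculus inequalities on $\T^2$ (see \cite[Chapter 13, \S3]{Taylor}), where $|\beta|=l$, $1\le j<l$, and $\Psi$ is smooth near a compact set containing the range of $U$:
\begin{gather}
\|D^jz\|_{L^{2l/j}}\le C\|z\|_{L^\infty}^{1-j/l}\|D^lz\|_{L^2}^{j/l},\label{gn}\\
\|\Psi(U)\|_{H^l}\le C(1+\|U\|_{H^l}),\label{mo1}\\
\|\partial^\beta(\psi z)-\psi\partial^\beta z\|_{L^2}\le C\big(\|\nabla\psi\|_{L^\infty}\|z\|_{H^{l-1}}+\|\psi\|_{H^l}\|z\|_{L^\infty}\big).\label{mo2}
\end{gather}

\begin{lemma}\label{boot}
If $U\in[X^2]^2$ solves \eqref{mw} and $\min m>0$, then $U\in[C^\infty(\bar Q)]^2$. Each of its derivatives is bounded in terms of $\|U\|_{X^2}$, $1/\min m$ and the data.
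\end{lemma}
\begin{proof}
Suppose that $U\in[X^k]^2$, and let $(y,z)$ be a spatial difference quotient of $U$. Uniformly in the increment, $(y,z)$ is bounded in $L^\infty(Q)$ and in $L^2(0,T;H^{k+1})$. By \eqref{diff} it solves \eqref{lin} with coefficients $\tilde a,\tilde b,\tilde c$, with $g_1=0$, and with $g_2$ a difference quotient of $V$. These coefficients are uniformly bounded in $L^\infty(0,T;C^1)$ and, by \eqref{mo1}, in $L^2(0,T;H^{k+2})$.

For $|\beta|=k+2$, the pair $\partial^\beta(y,z)$ therefore solves \eqref{lin} with sources that are uniformly bounded in $L^2(Q)$, by \eqref{mo2}. Lemma \ref{dual} bounds $\partial^\beta(y,z)$ in $L^2(Q)$, and so $U$ is bounded in $L^2(0,T;H^{k+3})$. By \eqref{mw} and \eqref{mo1}, $U$ is bounded in $X^{k+1}$. Induction gives all spatial derivatives, and the time derivatives follow from \eqref{mw}.
\end{proof}

\begin{lemma}\label{X2}
Every smooth solution of \eqref{mw} with $m>0$ satisfies $\|U\|_{X^2}\le C$.
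\end{lemma}
\begin{proof}
By Lemmas \ref{Linf} and \ref{hol}, $U$ takes values in a fixed compact subset of $(0,\infty)\times\R$. For $|\beta|=4$, the pair $\partial^\beta U$ solves \eqref{lin} with the coefficients $a,b,c$ of Section 3. Apart from $\partial^\beta V$, the sources are sums of bounded functions multiplied by products
\[
D^{j_1}U\cdots D^{j_\nu}U,\qquad1\le j_i\le3,\quad j_1+\dots+j_\nu=4 .
\]
Let $U_\delta$ be the spatial mollification of $U$ at scale $\delta\in(0,1)$. By Lemma \ref{hol}, $\|U-U_\delta\|_{L^\infty}\le C\delta^{\theta_2}$, while $\|D^jU_\delta\|_{L^\infty}\le C_\delta$. Applying \eqref{gn} to $U-U_\delta$, we get at each time
\[
\|D^jU\|_{L^{8/j}}\le C\delta^{\theta_2/4}\|D^4U\|_{L^2}^{j/4}+C_\delta,\qquad j=1,2,3 .
\]
By the inequalities of H\"older and Young, each of the products above has $L^2$ norm at most $C\delta^{\theta_2/4}\|D^4U\|_{L^2}+C_\delta$. Lemma \ref{dual} now yields
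\[
\|D^4U\|_{L^2(Q)}\le C\delta^{\theta_2/4}\|D^4U\|_{L^2(Q)}+C_\delta .
\]
Taking $\delta$ small bounds $U$ in $L^2(0,T;H^4)$. Then \eqref{mw} and \eqref{mo1} bound $U_t$ in $L^2(0,T;H^2)$.
\end{proof}

\subsection{Existence for smooth Hamiltonians}
\begin{lemma}\label{exist}
Assume (H1)--(H3) and $F\in C^\infty(\R)$. Then \eqref{mfg} has a solution $(u,m)\in[C^\infty(\bar Q)]^2$ with $m>0$.
\end{lemma}
\begin{proof}
If $F$ is affine, one solves a heat equation for $m$ and then a backward heat equation for $u$. Assume that $F$ is not affine. Let $S$ be the set of $s\in[0,1]$ for which \eqref{mw}, with $(m_0,u_T,V)$ replaced by
\[
\big(1+s(m_0-1),\ su_T,\ sV\big),
\]
has a smooth solution with $m>0$. The constant pair $(m,w)=(1,0)$ shows that $0\in S$. The estimates of Lemmas \ref{hol}, \ref{boot} and \ref{X2} are uniform in $s$, so $S$ is closed.

To see that $S$ is open, let a dot denote the subspace of functions with zero spatial mean. The four relations in \eqref{mw} define a map of $(m-1,w,s)$ from the subset $\{\min m>0\}$ of $[\dot X^2]^2\times[0,1]$ into
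\[
Y=[L^2(0,T;\dot H^2)]^2\times[\dot H^3]^2 .
\]
This map is $C^1$, because smooth functions act smoothly by composition on the algebra $L^2(0,T;H^4)\cap C([0,T];H^3)$. Its derivative with respect to $(m,w)$ at a smooth solution is
\[
\mathcal L(y,z)=\big(y_t-\Delta(ay-bz),\ z_t+\Delta(az+cy),\ y(0),\ z(T)\big).
\]
The first two components of $\mathcal L(y,z)$ can be written as Laplacians of functions in $L^2(0,T;\dot H^4)$. We apply Lemma \ref{dual} to $(y,z)$ and to its fourth-order spatial derivatives. The commutators are bounded by $C\|(y,z)\|_{L^2(0,T;H^3)}$ and are absorbed by interpolation between $L^2$ and $H^4$. Estimating $y_t$ and $z_t$ from the equations, we conclude that
\[
\|(y,z)\|_{X^2}\le C\|\mathcal L(y,z)\|_Y .
\]
This bound holds uniformly when $(a,b,c)$ is replaced by $(\lambda+\tau(a-\lambda),\tau b,\tau c)$ with $0\le\tau\le1$. For $\tau=0$ the operator consists of a forward and a backward heat equation and is invertible. By the method of continuity \cite[Theorem 5.2]{GT}, $\mathcal L$ is invertible.

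The implicit function theorem gives solutions in $[X^2]^2$ with $\min m>0$ for nearby values of $s$, and these are smooth by Lemma \ref{boot}. Thus $S=[0,1]$.
\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}
Let $n=2$. For smooth $F$, both theorems follow from Lemmas \ref{uniq} and \ref{exist}.

If $F$ is not smooth, then it is not affine and \eqref{na} holds. Let $F_k$ be its convolution with an even mollifier supported in $[-1/k,1/k]$. Then $F_k$ satisfies (H1) with $2\kappa$ in place of $\kappa$. By concavity $F_k\le F$, so $F_k$ satisfies \eqref{na} with the same constants. Hence the smooth solutions $(u_k,m_k)$ given by Lemma \ref{exist} obey the bounds of Lemmas \ref{Linf} and \ref{hol} uniformly in $k$.

These bounds make $m_k$ and $\Delta u_k$ equicontinuous on $\bar Q$, so they converge uniformly along a subsequence. Since $F_k\to F$ and $F_k'\to F'$ uniformly, $\partial_tu_k$ and $u_k$ also converge uniformly. By the elliptic Schauder estimate, $u_k(\cdot,t)$ is bounded in $C^{2+\theta_2}$ uniformly in $k$ and $t$, so $D^2u_k$ converges uniformly by interpolation. The limit is a classical solution with the stated bounds, and it is unique by Lemma \ref{uniq}.

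If $n=1$, we regard the data as functions on $\T^2$ that do not depend on $x_2$. By uniqueness, the two-dimensional solution is invariant under translations in $x_2$, and so it solves the one-dimensional problem. Conversely, every one-dimensional solution is a two-dimensional one, which gives uniqueness. \qed

\section{Applications}
We now apply our results to two kinds of cost $\ell$ in \eqref{ham}. The first is a uniformly convex cost, such as $\ell(a)=\frac12(a-a_0)^2$. In this example
\[
F'(s)=\min\{\Lambda,\max\{\lambda,a_0-s\}\},
\]
so $F$ is not twice differentiable where the constraints on the control become active.

\begin{proposition}
Let $n\le2$, $\lambda<\Lambda$ and $\ell\in C^2([\lambda,\Lambda])$ with $\min\ell''>0$. Let $f(m)=m^\alpha$ with $\alpha\ge1$, and assume (H3). Then for every $T>0$ the system \eqref{mfg} has a unique classical solution. The density is bounded above and away from zero, and the optimal rate $F'(\Delta u)$ is H\"older continuous in $x$, uniformly in $t$.
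\end{proposition}
\begin{proof}
The function $F'(s)$ is the minimizer in \eqref{ham}. It equals $(\ell')^{-1}(-s)$ on the interval $[-\ell'(\Lambda),-\ell'(\lambda)]$ and is constant on either side of it. Hence (H1) holds, and Theorem \ref{T1} applies.
\end{proof}

The second is a cost whose slope is infinite at the ends of the control interval, so that the constraints are never active.

\begin{proposition}
Let $n\le2$, $\lambda<\Lambda$ and $\ell(a)=-\sqrt{(a-\lambda)(\Lambda-a)}$. Let $f(m)=m^\alpha$ with $\alpha\ge1$, and assume (H3). Then for every $T>0$ the unique classical solution of \eqref{mfg} is smooth on $\bar Q$, and $\lambda<F'(\Delta u)<\Lambda$.
\end{proposition}
\begin{proof}
Minimizing in \eqref{ham} gives
\[
F(s)=\frac{\Lambda+\lambda}2s-\frac{\Lambda-\lambda}2\sqrt{1+s^2}.
\]
This function is smooth, satisfies (H1) and has $\lambda<F'<\Lambda$. The claim follows from Theorems \ref{T1} and \ref{T2}.
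\end{proof}

\end{document}
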